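\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Heisenberg's inequality with three exponents]{Heisenberg's inequality with three exponents and monotone weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10, 42B35; Secondary 46E30}
\keywords{Fourier transform, uncertainty principles, weighted Lebesgue spaces}

\begin{abstract}
We find the order of the best constant in the inequality $\norm{wf}_r\le C(\norm{uf}_q+\norm{v\wh f}_p)$ for $1\le p\le\infty$, $0<q,r\le\infty$, and radial non-decreasing $u,v,1/w$, provided that one of $u,v$ is doubling. For $w=1$ the answer is an explicit formula. For power weights we find all admissible parameters, including the endpoints and the case of increasing $w$. We also characterize the symmetric form of the inequality. Saucedo and Tikhonov had settled the case $r=q$, $w=1$ for broken power weights.
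\end{abstract}
\maketitle

\section{Introduction}
We normalize the Fourier transform on $\R^d$ as $\wh f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$. In additive form, the Heisenberg uncertainty principle (HUP) reads
$$\norm f_2\lesssim\norm{|x|f}_2+\norm{|\xi|\wh f}_2 .$$
The subject of this paper is the inequality
\begin{equation}\label{eq:gen}
\norm{wf}_r\lesssim\norm{uf}_q+\norm{v\wh f}_p ,
\end{equation}
in which each norm has its own exponent and its own radial weight, together with its symmetric counterpart. Unless stated otherwise, $f$ ranges over the Schwartz class, $1\le p\le\infty$, and $0<q,r\le\infty$.

\subsection{Non-symmetric HUP}
For $r=2$, $w=1$ and power weights, \eqref{eq:gen} was characterized by Cowling and Price \cite{CP}; see \cite{DLP,Tang} for higher dimensions. Steinerberger \cite{Sb} and Xiao \cite{Xiao} proved some cases with $r=q$.

The closest work to ours is that of Saucedo and Tikhonov \cite{ST}, which deals with $r=q\ge1$ and $w=1$. They characterized \eqref{eq:gen} for power weights \cite[Theorem 1.1]{ST}. They also found the order of the best constant for broken power weights, which equal one power inside the unit ball and another outside it \cite[Theorem 3.1]{ST}. Without the term $\norm{uf}_q$, \eqref{eq:gen} is Pitt's inequality, characterized for monotone weights in \cite{ST2}.

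Our first result settles the family
\begin{equation}\label{eq:pow}
\norm{|x|^\gamma f}_r\lesssim\norm{|x|^\alpha f}_q+\norm{|\xi|^\beta\wh f}_p .
\end{equation}
Put
$$A=\alpha-\gamma+d\Big(\frac1q-\frac1r\Big),\qquad B=\beta+\gamma+d\Big(\frac1r-\frac1{p'}\Big),\qquad \Gamma=A+B.$$
If $\Gamma\ne0$, then dilating $f$ turns \eqref{eq:pow} into
\begin{equation}\label{eq:mult}
\norm{|x|^\gamma f}_r\lesssim\norm{|x|^\alpha f}_q^{B/\Gamma}\,\norm{|\xi|^\beta\wh f}_p^{A/\Gamma}.
\end{equation}

\begin{theorem}\label{th:pow}
Let $\alpha,\beta>0$ and $\gamma\in\R$. Inequality \eqref{eq:pow} is valid if and only if $|x|^\gamma\in L^r_{\rm loc}$ and we are in one of these cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $AB>0$, $\ \gamma<\alpha B/\Gamma$, and $\beta>d(\frac12-\frac1p)$;
\item $B=0$, $\ \gamma\le0$, and $p\le r<\infty$;
\item $\gamma\Gamma=\alpha B$, $\ 0<\gamma<\alpha$, $\ \beta\ge d(1-\frac2p)$, and $(q,r)\ne(\infty,\infty)$;
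\item $\gamma=\alpha$ and $r=q$.
\end{enumerate}
\end{theorem}

\begin{remark}
1. Let $\gamma=0$. Then $r=q$ gives \cite[Theorem 1.1]{ST}, and $r=2$ gives the Cowling--Price theorem. The range $A,B<0$ occurs in neither of them.

2. Case (ii) is Pitt's inequality. For $p=2$ and $\beta=1$, \eqref{eq:mult} is an inequality of Caffarelli, Kohn and Nirenberg \cite{CKN}. For $p>2$, the threshold for $\beta$ doubles as one passes from (i) to its boundary case (iii).
\end{remark}

We turn to general weights. From now on $u$ and $v$ are radial and non-decreasing, with values in $(0,\infty)$ away from the origin, and we identify them with their profiles. We call $u$ \emph{doubling} if $u(2t)\le Ku(t)$ for all $t>0$. As in \cite{ST}, the object to compute is
$$H(x)=\sup\big\{\norm f_r:\ \norm{uf}_q\le x,\ \norm{v\wh f}_p\le1\big\},\qquad x>0 .$$
For $p>2$ let $\frac1\sigma=\frac12-\frac1p$ and $E(t)=\norm{1/v}_{L^\sigma(|\xi|\ge1/t)}$. For $j\in\Z$ set
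$$D_j=\frac{2^{jd(\frac1r-\frac1q)}}{u(2^j)},\qquad
G_j=\begin{cases}
2^{jd(\frac1r-\frac1{p'})}/v(2^{-j}),& r<\infty,\ p\le2,\\
2^{jd(\frac1r-\frac12)}E(2^j),& r<\infty,\ p>2,\\
\norm{1/v}_{L^{p'}(|\xi|\ge2^{-j})},& r=\infty .
\end{cases}$$
Let $\bar p=2$ if $r=2<p$, and $\bar p=p$ otherwise. Finally, with $\max\emptyset=0$, let
$$\Theta(y_1,y_2)=\max\big\{\tau\in(0,1]:\ \tau^{\frac1r-\frac1q}\le y_1,\ \tau^{\frac1r-\frac1{\bar p}}\le y_2\big\}.$$

\begin{theorem}\label{th:H}
Assume that at least one of $u,v$ is doubling, with constant $K$. Then
\begin{equation}\label{eq:H}
H(x)\approx\sup\Big\{\lambda>0:\ \sum_{j\in\Z}\Theta\Big(\frac{xD_j}\lambda,\frac{G_j}\lambda\Big)>\frac12\Big\}.
\end{equation}
If $r\ge q$ and $\frac1\varrho=\max(\frac1r-\frac1{\bar p},0)$, this reduces to
\begin{equation}\label{eq:H2}
H(x)\approx\sup_{J\in\Z}\ \min\big\{xD_J,\ \norm{G_j}_{\ell^\varrho(j\le J)}\big\}.
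\end{equation}
The implicit constants depend only on $d,p,q,r,K$.
\end{theorem}

\begin{remark}
1. All the cases of \cite[Theorem 3.1]{ST} are instances of \eqref{eq:H2} with $r=q$.

2. One of the two weights may have arbitrary growth and arbitrary jumps. The hypothesis on the other cannot be weakened: for $p=q=r=2$ and fixed $u$, formula \eqref{eq:H} holds uniformly in $v$ only if $u$ is doubling (Remark \ref{rem:doubling}).

3. Theorem \ref{th:H} follows from Theorem \ref{th:main}, which allows any non-increasing $w$ in \eqref{eq:gen}. There the answer is an extremal problem for non-negative sequences, which we do not evaluate in closed form for general $w$.
\end{remark}

\subsection{Symmetric HUP}
For $0<\theta<1$ consider
\begin{equation}\label{eq:sym}
\norm f_r^\theta\,\norm{\wh f}_s^{1-\theta}\lesssim\norm{uf}_q^\theta\,\norm{v\wh f}_p^{1-\theta}.
\end{equation}
The case $\theta=\frac12$, $r=q$, $s=p=q'$ with broken power weights is \cite[Theorem 1.4]{ST}. For power weights, sufficient conditions were obtained by the method of \cite{WW} in \cite{DLP,Tang} and, most generally, by Huang, Li and Liu \cite[Theorem 1.2]{HLL}, who also allow $p,q<1$.

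Let $\widetilde H$ be the function $H$ with $(u,q,v,p,r)$ replaced by $(v,p,u,q,s)$. When one of the weights is doubling, Theorem \ref{th:H} computes both $H$ and $\widetilde H$.

\begin{theorem}\label{th:sym}
Let $1\le p,q\le\infty$ and $0<r,s\le\infty$. Then \eqref{eq:sym} is equivalent to
\begin{equation}\label{eq:symcond}
\sup_{x>0}\ \big(H(x)/x\big)^\theta\big(x\widetilde H(1/x)\big)^{1-\theta}<\infty .
\end{equation}
For $u=|x|^\alpha$ and $v=|\xi|^\beta$ with $\alpha,\beta>0$, it holds exactly when both $(\alpha,q,\beta,p,r)$ and $(\beta,p,\alpha,q,s)$ satisfy {\rm(i)} or {\rm(ii)} of Theorem \ref{th:pow} with $\gamma=0$, and
$$\theta\Big(\alpha+\frac dq-\frac dr\Big)=(1-\theta)\Big(\beta+\frac dp-\frac ds\Big).$$
\end{theorem}

\subsection{Dyadic step functions}
Sequences are non-negative and indexed by $\Z$; \emph{finite} means finitely supported. Let $\chi_j$ be the indicator of $\BB_j=\{|x|<2^j\}$, and put
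$$F_a=\sum_ja_j\chi_j,\qquad M_a=\sup_ja_j\chi_j .$$
Since $F_a=\sum_{i\ge j}a_i$ on $\BB_j\setminus\BB_{j-1}$, the discrete Hardy inequality gives
\begin{equation}\label{eq:hardy}
\norm{|x|^\gamma F_a}_r\approx\norm{|x|^\gamma M_a}_r\approx\norm{2^{j(\gamma+d/r)}a_j}_{\ell^r}\qquad\text{if }\gamma+d/r>0 .
\end{equation}
If $w$ is radial non-increasing and $\lambda\ge1$, then $\lambda^{-d/r}\norm{wF}_r\le\norm{wF(\lambda\cdot)}_r\le\norm{wF}_r$ for every radial non-increasing $F\ge0$. Hence, for such $w$ and also for any power $w$,
\begin{equation}\label{eq:dil}
\norm{wF_a(\lambda\cdot)}_r\approx_\lambda\norm{wF_a}_r,\qquad\lambda>0 .
\end{equation}

\begin{lemma}\label{lem:thin}
For each finite sequence $c$ there is a sequence $\tilde c\le c$ such that $M_c\le2M_{\tilde c}$, $F_{\tilde c}\le2M_c$, and $\sum_{j\ge J}2^{jd}c_j^2\lesssim\sum_{j\ge J}2^{jd}\tilde c_j^{\,2}$ for all $J$.
\end{lemma}
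\begin{proof}
For $2^n<\max c$ let $J_n=\max\{j:c_j>2^n\}$, and put $\tilde c_j=\max\{2^n:J_n=j\}$. Then $\tilde c\le c$ and $F_{\tilde c}\le\sum_n2^n\chi_{J_n}\le2M_c$. If $2^n<c_j\le2^{n+1}$, then $j\le J_n$ and $c_j\le2\tilde c_{J_n}$. This gives $M_c\le2M_{\tilde c}$ and
$$\sum_{j\ge J}2^{jd}c_j^2\lesssim\sum_{n:J_n\ge J}4^n2^{J_nd}\lesssim\sum_{j\ge J}2^{jd}\tilde c_j^{\,2}.$$
\end{proof}

\subsection{Structure of the paper}
Section \ref{sec:rear} contains an uncertainty principle that involves no weights, and its converse. In Section \ref{sec:non} we deduce the three-weight theorem and Theorem \ref{th:H}. Theorems \ref{th:pow} and \ref{th:sym} are proved in Sections \ref{sec:pow} and \ref{sec:sym}.

\section{Uncertainty principle for rearrangements}\label{sec:rear}
Let $f^\star$ be the symmetric non-increasing rearrangement of $f$. Thus $f^\star(x)>\lambda$ exactly when the ball of radius $|x|$ has smaller measure than $\{|f|>\lambda\}$. We write $h^{**}(t)=\sup_{|X|=t}t^{-1}\int_X|h|$. We use the Hausdorff--Young inequality in its Lorentz form (see \cite[Chapter 4]{BS}):
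\begin{equation}\label{eq:HY}
\int_0^\infty\big(t^{1/m'}h^{**}(t)\big)^m\,\frac{dt}t\lesssim_m\norm{\wh h}_m^m,\qquad1<m\le2 .
\end{equation}

The next lemma is related to the Jodeit--Torchinsky inequality \cite{JT}. The difference is that low frequencies are absent from \eqref{eq:key2}, so that $v$ may vanish at the origin at any rate. The proof applies the familiar absorption of low frequencies to each level set of $f$ separately.

\begin{lemma}\label{lem:key}
There is an integer $\kappa=\kappa(d)>0$ such that every $f\in L^1+L^2$ admits a sequence $a$ with
\begin{gather}
f^\star(x)\lesssim F_a(x)\lesssim f^\star(2^{-\kappa}x),\qquad x\ne0,\label{eq:key1}\\
\norm{2^{jd/m'}a_j}_{\ell^m(j\le J)}\lesssim_m\norm{\wh f}_{L^m(|\xi|\ge2^{-J})},\qquad J\in\Z,\quad1\le m\le2 .\label{eq:key2}
\end{gather}
\end{lemma}
\begin{proof}
Fix a Schwartz function $\varphi$ with $0\le\wh\varphi\le1$, $\wh\varphi=1$ for $|\xi|\le2$, and $\wh\varphi=0$ for $|\xi|\ge4$. Put $\varphi_j=2^{-jd}\varphi(2^{-j}\cdot)$. For a large integer $L$ let
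$$\lambda_n=2^{-Ln},\qquad X_n=\{|f|>\lambda_n\},\qquad\mu_n=|X_n|<\infty.$$
We consider only those $n\in\Z$ with $\mu_n>0$. Let $j_n$ be the least integer with $|\BB_{j_n}|\ge\mu_n$, and let $k_n=j_{n+1}+L$. If $f^\star(x)>\lambda_n$, then $x\in\BB_{j_n}$. If $x\in\BB_{j_n}$, then $f^\star(x/2)>\lambda_n$. Therefore
\begin{equation}\label{eq:levels}
f^\star\le2^L\sup_n\lambda_n\chi_{j_n},\qquad\sum_n\lambda_n\chi_{k_n}(x)\le2^{L+1}f^\star(2^{-L-1}x).
\end{equation}

{\it Step 1: absorption.} Write $\langle h\rangle_n=\mu_n^{-1}\int_{X_n}|h|$. We have $\lambda_n\le\langle f\rangle_n<\infty$ and $\langle f\rangle_{n+1}\le\langle f\rangle_n$. Since $|f|\le|f|\one_{X_{n+1}}+\lambda_{n+1}$,
$$\norm{\varphi_{k_n}*f}_\infty\lesssim2^{-k_nd}\mu_{n+1}\langle f\rangle_{n+1}+\lambda_{n+1}\lesssim2^{-L}\langle f\rangle_n ,$$
with constants independent of $L$. Fix $L=L(d)$ so that the left side is at most $\frac12\langle f\rangle_n$.

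Put $e_j=\int_{2^{1-j}\le|\xi|<2^{2-j}}|\wh f|$. Then $\norm{(\varphi_{j_n}-\varphi_{k_n})*f}_\infty\le\sum_{j=j_n}^{k_n}e_j$, and so
\begin{equation}\label{eq:absorb}
\frac{\lambda_n}2\le\frac{\langle f\rangle_n}2\le\langle f-\varphi_{j_n}*f\rangle_n+\sum_{j=j_n}^{k_n}e_j .
\end{equation}

{\it Step 2: choice of $a$.} Call $n$ \emph{smooth} if the last sum is at least $\lambda_n/4$, and \emph{rough} otherwise. We choose numbers $b_{nj}\ge0$, vanishing unless $j_n\le j\le k_n$, with $\sum_jb_{nj}=\lambda_n$. For smooth $n$ we require $b_{nj}\le4e_j$. For rough $n$ we take $b_{nj_n}=\lambda_n$. Let $a_j=\sup_nb_{nj}$. Then
$$\sup_n\lambda_n\chi_{j_n}\le F_a\le\sum_n\lambda_n\chi_{k_n},$$
and \eqref{eq:levels} gives \eqref{eq:key1} with $\kappa=L+1$.

{\it Step 3: proof of \eqref{eq:key2}.} We have $a_j\le4e_j+c_j$, where
$$c_j=\max\{\lambda_n:\ n\text{ rough},\ j_n=j\}.$$
This maximum exists because $|\{|f|>\lambda\}|\to0$ as $\lambda\to\infty$. The sequence $e$ satisfies \eqref{eq:key2} by H\"older's inequality.

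To treat $c$, let $h=f-\varphi_{J+1}*f$, so that $|\wh h|\le|\wh f|\one_{|\xi|\ge2^{-J}}$. For $j\le J$ we have $f-\varphi_j*f=h-\varphi_j*h$. Hence, for rough $n$ with $j_n\le J$, \eqref{eq:absorb} gives
$$\lambda_n\le4\langle h-\varphi_{j_n}*h\rangle_n\le4(1+\norm\varphi_1)\,h^{**}(\mu_n).$$
Thus $c_j\lesssim h^{**}(|\BB_{j-1}|)$ for $j\le J$, and for $m>1$ we conclude by \eqref{eq:HY}. For $m=1$, the non-zero $c_j$ are distinct powers of $2$, so $\sum_{j\le J}c_j\lesssim\norm h_\infty\le\norm{\wh h}_1$.
\end{proof}

For the converse we need functions that are flat on both sides of the Fourier transform. We use the classical chirps.

\begin{lemma}\label{lem:chirp}
Let $N,R,S>0$ and $RS\ge1$. There is a Schwartz function $\psi=\psi_{R,S}$ on $\R$ with $\norm\psi_2=1$ and
\begin{align*}
|\psi(t)|&\lesssim_NR^{-1/2}\big(\one_{|t|\le2R}+(RS)^{-1}(1+|t|/R)^{-N}\big),\\
|\wh\psi(t)|&\lesssim_NS^{-1/2}\big(\one_{|t|\le2S}+(RS)^{-1}(1+|t|/S)^{-N}\big).
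\end{align*}
We may also require, at our choice, $\operatorname{supp}\psi\subset[-R,R]$ or $\operatorname{supp}\wh\psi\subset[-S,S]$.
\end{lemma}
\begin{proof}
By symmetry and scaling it suffices to treat the first choice with $R=1\le S$. Take $\psi(t)=\phi(t)e^{\pi iSt^2}$, where $\phi\in C_c^\infty(-1,1)$ and $\norm\phi_2=1$. Van der Corput's lemma gives $|\wh\psi|\lesssim S^{-1/2}$. Repeated integration by parts gives $|\wh\psi(t)|\lesssim|t|^{-N-2}$ for $|t|\ge2S$.
\end{proof}

Fix $N>d$ and let $TF(x)=\sum_{i\ge0}2^{-iN}F(2^{-i}x)$. We write $a\prec g$ if
$$\sum_{j\le J}2^{jd}a_j^2\le\sum_{k\ge-J}2^{kd}g_k^2\qquad\text{for all }J\in\Z.$$
As in \cite{ST,ST2}, our test functions involve random signs.

\begin{lemma}\label{lem:conv}
Let $a\prec g$ be finite sequences and $0<s\le1$. There is a random Schwartz function $f$ such that $\mathbb E|f(x)|^s\gtrsim F_a(x)^s$ for $x\ne0$, and every realization satisfies
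$$|f|\lesssim TF_a,\qquad|\wh f|\lesssim TF_g .$$
We may also require, at our choice, $|f|\lesssim F_a(2^{-l}\cdot)$ or $|\wh f|\lesssim F_g(2^{-l}\cdot)$. The integer $l\ge0$ and the constants depend only on $d,N,s$.
\end{lemma}
\begin{proof}
{\it Step 1: a coupling.} Let $U_j=\sum_{i\le j}2^{id}a_i^2$ and $V_k=\sum_{i\ge k}2^{id}g_i^2$. Let $\nu_{jk}$ be the length of $(U_{j-1},U_j]\cap(V_{k+1},V_k]$. Since $U_j\le V_{-j}$,
\begin{equation}\label{eq:plan}
\nu_{jk}=0\ \text{ if }j+k<0,\qquad\sum_k\nu_{jk}=2^{jd}a_j^2,\qquad\sum_j\nu_{jk}\le2^{kd}g_k^2 .
\end{equation}

{\it Step 2: the lemma with $M_a$ in place of $F_a$ in the lower bound.} For the pairs with $\nu_{jk}>0$ put $\delta_{jk}=2^{-(j+k)/3}$ and
$$R_{jk}=2^j\Big(\frac{\nu_{jk}}{2^{jd}a_j^2}+\delta_{jk}\Big),\qquad S_{jk}=2^k\Big(\frac{\nu_{jk}}{2^{kd}g_k^2}+\delta_{jk}\Big).$$
By \eqref{eq:plan}, $R_{jk}S_{jk}\ge1/\delta_{jk}\ge1$, $\sum_kR_{jk}\lesssim2^j$, and $\sum_jS_{jk}\lesssim2^k$. So we can choose real numbers $|x_{jk}|\lesssim2^j$ such that, for fixed $j$, the intervals $|t-x_{jk}|\le2R_{jk}$ are disjoint. Likewise we choose $|\xi_{jk}|\lesssim2^k$ such that, for fixed $k$, the intervals $|t-\xi_{jk}|\le2S_{jk}$ are disjoint. Define
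$$f_{jk}(x)=\nu_{jk}^{1/2}\,e^{2\pi i\xi_{jk}x_1}\,\psi_{R_{jk},S_{jk}}(x_1-x_{jk})\prod_{n=2}^d\psi_{2^j,2^k}(x_n).$$
Then $\norm{f_{jk}}_2^2=\nu_{jk}$, and Lemma \ref{lem:chirp} gives
$$|f_{jk}(x)|\lesssim a_j\big(\one_{|x_1-x_{jk}|\le2R_{jk}}+\delta_{jk}\big)(1+2^{-j}|x|)^{-N}.$$
The analogous bound holds for $\wh{f_{jk}}$. Summing, we get
\begin{equation}\label{eq:env}
\sum_k|f_{jk}(x)|\lesssim\frac{a_j}{(1+2^{-j}|x|)^{N}},\qquad\sum_j|\wh{f_{jk}}(\xi)|\lesssim\frac{g_k}{(1+2^{-k}|\xi|)^{N}} .
\end{equation}
According to the choice made in Lemma \ref{lem:chirp}, either the first sum is supported in $|x|\lesssim2^j$ for all $j$, or the second is supported in $|\xi|\lesssim2^k$ for all $k$.

Let $W_j=(\sum_k|f_{jk}|^2)^{1/2}$, so that $\int W_j^2=2^{jd}a_j^2$. By \eqref{eq:env}, half of this integral comes from $\BB_{j+l_0}$ for some $l_0=l_0(d,N)\ge0$. As $W_j\lesssim a_j$, it follows that $W_j\gtrsim a_j$ on a subset of $\BB_{j+l_0}$ of measure $\gtrsim2^{jd}$.

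Take independent random signs $\varepsilon_{jk}$ and independent points $y_j$, uniformly distributed in $\BB_{j+l_0+1}$. Set
$$f=\sum_{j,k}\varepsilon_{jk}f_{jk}(\cdot-y_j).$$
All the upper bounds follow from \eqref{eq:env} and the statement on supports. For $x\in\BB_j$, the point $x-y_j$ is uniformly distributed in a ball containing $\BB_{j+l_0}$. Hence Khinchin's inequality yields $\mathbb E|f(x)|^s\gtrsim\mathbb E\,W_j(x-y_j)^s\gtrsim a_j^s$.

{\it Step 3: from $M_a$ to $F_a$.} Let $a_{jk}=\nu_{jk}/(2^{jd}a_j)$, with $a_{jk}=0$ if $a_j=0$. Then $\sum_ka_{jk}=a_j$, so for every $Z\subset\Z$
\begin{equation}\label{eq:part}
\Big(\sum_{k\in Z}a_{jk}\Big)^2\le a_j\sum_{k\in Z}a_{jk}=2^{-jd}\sum_{k\in Z}\nu_{jk}.
\end{equation}
Define the finite sequences
$$b_i=\sum_{j\ge i}a_{j,-i},\qquad c_i=\sum_{j\ge i}\,\sum_{k>-i}a_{jk}.$$
On $\BB_i\setminus\BB_{i-1}$ we have $F_a=F_b+c_i$. Hence $\max(F_b,M_c)\le F_a\le F_b+M_c$.

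By \eqref{eq:plan} and \eqref{eq:part}, $b_{-k}\le\sum_{j\ge-k}2^{(k-j)d/2}g_k\lesssim2^{kd}g_k$. Take a Schwartz function $\phi\ge\chi_0$ such that $\phi$ or $\wh\phi$, as required, has compact support. Then $f_0=\sum_ib_i\phi(2^{-i}\cdot)$ satisfies $f_0\ge F_b$ and all the upper bounds of the lemma.

Next, the Cauchy--Schwarz inequality and \eqref{eq:part} give
$$2^{id}c_i^2\lesssim2^{id}\sum_{j\ge i}2^{(j-i)d/2}\Big(\sum_{k>-i}a_{jk}\Big)^2\le\sum_{k>-i}\,\sum_{j\ge i}2^{-(j-i)d/2}\nu_{jk}.$$
Summing over $i\le J$ and using \eqref{eq:plan}, we obtain $c\prec Cg$. The sequence $\tilde c$ of Lemma \ref{lem:thin} therefore satisfies $\tilde c\prec Cg$, $F_{\tilde c}\le2F_a$, and $M_c\le2M_{\tilde c}$.

Let $f_1$ be given by Step 2 for the pair $(\tilde c,Cg)$, and let $f=f_1+\varepsilon f_0$ with a new independent sign $\varepsilon$. Then $f$ satisfies the upper bounds, and
$$\mathbb E|f|^s\ge\tfrac12\,\mathbb E\max(|f_0|,|f_1|)^s\gtrsim F_a^s .$$
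\end{proof}

\section{Non-symmetric uncertainty inequalities}\label{sec:non}
\subsection{Main result}
Up to a factor $2$, the best constant in \eqref{eq:gen} is
$$\mathcal C(w,u,v)=\sup\big\{\norm{wf}_r:\ \norm{uf}_q\le1,\ \norm{v\wh f}_p\le1\big\}.$$
For $p>2$, either $E\equiv\infty$, or $E$ is finite, continuous and strictly increasing with $E(0+)=0$. As is customary for Hardy inequalities, we group the indices into the blocks $I_n=\{j:2^n\le E(2^j)<2^{n+1}\}$. Define
$$[a]_v=\begin{cases}
\norm{2^{jd/p'}v(2^{-j})a_j}_{\ell^p},&p\le2,\\[2pt]
\big\|\big(2^{-n}\norm{2^{jd/2}a_j}_{\ell^2(I_n)}\big)_n\big\|_{\ell^p},&p>2 .
\end{cases}$$
In particular, $[a]_v=0$ if $p>2$ and $E\equiv\infty$.

\begin{theorem}\label{th:main}
Let $w\ge0$ be radial and non-increasing, and let at least one of $u,v$ be doubling, with constant $K$. Then
\begin{equation}\label{eq:main}
\mathcal C(w,u,v)\approx\sup\big\{\norm{wF_a}_r:\ \norm{uF_a}_q\le1,\ [a]_v\le1\big\},
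\end{equation}
with constants depending only on $d,p,q,r,K$. The upper bound holds for all $f\in L^1+L^2$. The lower bound also holds for $w=|x|^\gamma$ with $\gamma>0$, the constant then depending on $\gamma$ too.
\end{theorem}

We put $m=\min(p,2)$. For $p>2$ we use the disjoint annuli $\Omega_n=\{\xi:2^n\le E(1/|\xi|)<2^{n+1}\}$.

\subsection{Proof of the $\lesssim$ part of Theorem \ref{th:main}}
\begin{lemma}\label{lem:up}
If $\norm{2^{jd/m'}a_j}_{\ell^m(j\le J)}\le\norm h_{L^m(|\xi|\ge2^{-J})}$ for all $J$, then $[a]_v\lesssim\norm{vh}_p$.
\end{lemma}
\begin{proof}
Let $p\le2$ and $\tau>0$. By monotonicity of $v$, the sum of $(2^{jd/p'}a_j)^p$ over $\{j:v(2^{-j})^p>\tau\}$ is at most $\int_{\{v^p>\tau\}}|h|^p$. Now integrate in $\tau$.

Let $p>2$ and $E<\infty$. We have $\norm{1/v}_{L^\sigma(\Omega_i)}\le2^{i+1}$, and $\{|\xi|\ge2^{-J}\}\subset\bigcup_{i\le n}\Omega_i$ for $J\in I_n$. By H\"older's inequality,
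$$2^{-n}\norm{2^{jd/2}a_j}_{\ell^2(I_n)}\le2\sum_{i\le n}2^{i-n}\norm{vh}_{L^p(\Omega_i)} .$$
Young's inequality finishes the proof.
\end{proof}

Let $f\in L^1+L^2$ satisfy $\norm{uf}_q\le1$ and $\norm{v\wh f}_p\le1$, and take $a$ from Lemma \ref{lem:key}. Since the weights are monotone,
$$\norm{wf}_r\le\norm{wf^\star}_r\lesssim\norm{wF_a}_r,\qquad\norm{uf^\star}_q\le\norm{uf}_q\le1.$$
If $u$ is doubling, then \eqref{eq:key1} gives $\norm{uF_a}_q\lesssim1$, while \eqref{eq:key2} and Lemma \ref{lem:up} give $[a]_v\lesssim1$.

If $v$ is doubling, use $a'_j=a_{j+\kappa}$ instead. Then $F_{a'}=F_a(2^\kappa\cdot)\lesssim f^\star$, so $\norm{uF_{a'}}_q\lesssim1$. Lemma \ref{lem:up} with $h=C\wh f(2^{-\kappa}\cdot)$ gives $[a']_v\lesssim1$. Finally, $\norm{wF_{a'}}_r\approx\norm{wF_a}_r$ by \eqref{eq:dil}.\qed

\subsection{Proof of the $\gtrsim$ part of Theorem \ref{th:main}}
\begin{lemma}\label{lem:down}
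If $a$ is finite and $[a]_v\le1$, then $a\prec g$ for some finite $g$ with $\norm{vF_g}_p\lesssim1$.
\end{lemma}
\begin{proof}
For $p\le2$ take $g_k=2^{-kd}a_{-k}$, note that $vF_g\le\sum_kv(2^k)g_k\chi_k$, and use \eqref{eq:hardy}.

Let $p>2$. We first find a function $h$, supported in finitely many dyadic annuli, such that
\begin{equation}\label{eq:h}
\norm{vh}_p\lesssim1,\qquad\sum_{j\le J}2^{jd}a_j^2\le\int_{|\xi|\ge2^{-J}}h^2\quad\text{for all }J .
\end{equation}
Every multiple $h$ of $v^{-\sigma/2}\one_\Omega$ satisfies $\norm{vh}_p=\norm h_2/\norm{1/v}_{L^\sigma(\Omega)}$. If $E\equiv\infty$, one such function on a remote and sufficiently wide annulus $\Omega$ gives \eqref{eq:h}.

Otherwise, suppose that $I_n$ meets the support of $a$. Then $\Omega_{n-1}\subset\{|\xi|\ge2^{-j}\}$ for all $j\in I_n$, and $\norm{1/v}_{L^\sigma(\Omega_{n-1})}\approx2^n$ by the continuity of $E$. On $\Omega_{n-1}$ let $h$ be the multiple of $v^{-\sigma/2}$ with $\norm h_{L^2(\Omega_{n-1})}=\norm{2^{jd/2}a_j}_{\ell^2(I_n)}$. Let $h=0$ off these annuli. Then \eqref{eq:h} holds.

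Now let $c_k=2^{-kd/2}\norm h_{L^2(2^k\le|\xi|<2^{k+1})}$. Then $a\prec c$, and H\"older's inequality gives
$$\norm{vM_c}_p\lesssim\norm{2^{kd/p}v(2^k)c_k}_{\ell^p}\lesssim\norm{vh}_p.$$
By Lemma \ref{lem:thin} we can take $g=C\tilde c$.
\end{proof}

By monotone convergence it suffices to consider finite $a$ with $\norm{uF_a}_q\le1$ and $[a]_v\le1$. Take $g$ from Lemma \ref{lem:down}. Choose $N>d$ with $2^N>K2^{d/\min(p,q)}$. Then $T$, as well as each fixed dilation, is bounded in the weighted space whose weight is doubling.

If $u$ is doubling, apply Lemma \ref{lem:conv} with the choice $|\wh f|\lesssim F_g(2^{-l}\cdot)$ and put $\lambda=2^{-l}$. If $v$ is doubling, make the other choice and put $\lambda=2^l$. In both cases, every realization of $f_\lambda=f(\lambda\cdot)$ satisfies $\norm{uf_\lambda}_q\lesssim1$ and $\norm{v\wh{f_\lambda}}_p\lesssim1$. With $s=\min(r,1)$, Minkowski's inequality and \eqref{eq:dil} give
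$$\mathbb E\norm{wf_\lambda}_r^s\ge\big\|w^s\,\mathbb E|f_\lambda|^s\big\|_{r/s}\gtrsim\norm{wF_a(\lambda\cdot)}_r^s\approx\norm{wF_a}_r^s .$$
Hence $\mathcal C(w,u,v)\gtrsim\norm{wF_a}_r$.\qed

\subsection{Proof of Theorem \ref{th:H}}
Replacing $u$ by $u/x$, we may assume $x=1$, so that $H(1)=\mathcal C(1,u,v)$. Dilating $f$ shows that $\mathcal C(1,u(\lambda\cdot),v)\approx_\lambda\mathcal C(1,u,v(\lambda\cdot))$. Since one of the weights is doubling,
\begin{equation}\label{eq:shift}
\mathcal C(1,u(\lambda\cdot),v)\approx_\lambda H(1)\approx_\lambda\mathcal C(1,u,v(\lambda\cdot)).
\end{equation}
In Steps 1--4 we assume $r<\infty$, take all sequences finite, and write $z_j=2^{jd/r}a_j$.

{\it Step 1.} By \eqref{eq:hardy} and Lemma \ref{lem:thin}, we have $\norm{F_a}_r\approx\norm{F_{\tilde a}}_r\approx\norm z_{\ell^r}$, $[\tilde a]_v\le[a]_v$, and
$$\norm{uF_{\tilde a}}_q\le2\norm{uM_a}_q\lesssim\norm{z/D}_{\ell^q}\lesssim\norm{u(2\cdot)F_a}_q .$$
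So Theorem \ref{th:main} and \eqref{eq:shift} give
$$H(1)\approx\sup\{\norm z_{\ell^r}:\norm{z/D}_{\ell^q}\le1,\ [a]_v\le1\}.$$

{\it Step 2.} We claim that
\begin{equation}\label{eq:diag}
H(1)\approx\Lambda:=\sup\big\{\norm z_{\ell^r}:\ \norm{z/D}_{\ell^q}\le1,\ \norm{z/G}_{\ell^{\bar p}}\le1\big\}.
\end{equation}
If $p\le2$ or $E\equiv\infty$, this is Step 1. Otherwise $[a]_v\approx\|(\norm{z/G}_{\ell^2(I_n)})_n\|_{\ell^p}$, whence
$$\norm{z/G}_{\ell^p}\lesssim[a]_v\lesssim\norm{z/G}_{\ell^2}.$$
This gives one of the two inequalities in \eqref{eq:diag}. To get the other, we delete some entries of $z$.

Let $r=2$, $[a]_v\le1$ and $Z=\norm z_{\ell^2}$. Since $\norm z_{\ell^2(I_n)}\le2^n$, the indices with $G_j=E(2^j)\le\delta Z$ carry at most half of $Z^2$, if $\delta$ is a small constant. After deleting them, $\norm{z/G}_{\ell^2}\le1/\delta$.

Let $r\ne2$ and $\norm{z/G}_{\ell^p}\le1$. Put $\zeta_n=\max_{I_n}z_j/G_j$ and $Z_n=\norm z_{\ell^r(I_n)}$. On $I_n$, the sequence $G_j\approx2^n2^{jd(1/r-1/2)}$ is comparable to a non-constant geometric progression. Since $z_j\le\zeta_nG_j$, the indices $j\in I_n$ with $\zeta_nG_j<\delta Z_n$ carry at most $C\delta^rZ_n^r\le Z_n^r/2$ of the sum $\sum_{I_n}z_j^r$. Delete them. Over the remaining $j\in I_n$,
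$$\sum(z_j/G_j)^2\le\sum(Z_n/G_j)^2\lesssim(\zeta_n/\delta)^2.$$
So the new sequence has $[a]_v\lesssim\norm\zeta_{\ell^p}\le1$. This proves \eqref{eq:diag}.

{\it Step 3: proof of \eqref{eq:H}.} Suppose that $\tau_j=\Theta(D_j/\lambda,G_j/\lambda)$ has sum larger than $\frac12$. Choose finitely many non-zero $\tau_j$ with sum in $(\frac12,\frac32]$. Put $z_j=\lambda\tau_j^{1/r}$ for these $j$, and $z_j=0$ otherwise. Then $z_j/D_j\le\tau_j^{1/q}$ and $z_j/G_j\le\tau_j^{1/\bar p}$ on the support of $z$, so $\Lambda\gtrsim\lambda$.

Conversely, let $z\ne0$ be admissible in \eqref{eq:diag}, $Z=\norm z_{\ell^r}$, and $\tau_j=(z_j/Z)^r$. If $C$ is a large constant, the indices with $z_j/D_j>C\tau_j^{1/q}$ or $z_j/G_j>C\tau_j^{1/\bar p}$ contribute at most $\frac14$ to $\sum\tau_j=1$. All other indices satisfy $\tau_j\le\Theta(CD_j/Z,CG_j/Z)$. Thus $\lambda=Z/C$ is admissible in \eqref{eq:H}.

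{\it Step 4: proof of \eqref{eq:H2}.} Let $r\ge q$, $P_J=\norm{G_j}_{\ell^\varrho(j\le J)}$, and $Y=\sup_J\min(D_J,P_J)$. Among $z$ supported in $j\le J$, the supremum of $\norm z_{\ell^r}/\norm{z/G}_{\ell^{\bar p}}$ equals $P_J$. For such $z$ we also have $\norm{z/D}_{\ell^q}\lesssim\norm z_{\ell^r}/D_J$, because $D_J/D_j\le2^{(j-J)d(1/q-1/r)}$. Hence $\Lambda\gtrsim Y$.

The set $\mathcal J=\{J:P_J\le Y\}$ is an initial segment of $\Z$, and $D_j\le Y$ outside it. So an admissible $z$ has $\ell^r$ norm at most $Y$ both on $\mathcal J$ and on its complement. Hence $\Lambda\lesssim Y$.

{\it Step 5: $r=\infty$.} Here $\Theta(y_1,y_2)=\one_{\min(y_1,y_2)\ge1}$ and $G$ is non-decreasing. So both formulas assert that $H(1)\approx Y:=\sup_J\min(D_J,G_J)$.

Let $\norm{u(2^{\kappa+1}\cdot)f}_q\le1$ and $\norm{v\wh f}_p\le1$, and take $a$ from Lemma \ref{lem:key}. By \eqref{eq:key2} with $m=1$ and H\"older's inequality, $\sum_{j\le J}a_j\lesssim G_J$. By \eqref{eq:key1},
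$$\sum_{j\ge J}a_j\lesssim D_J\norm{u(2\cdot)F_a}_q\lesssim D_J.$$
Splitting $\Z$ as in Step 4, we get $\norm f_\infty\lesssim\sum_ja_j\lesssim Y$. By \eqref{eq:shift}, $H(1)\lesssim Y$.

Conversely, let $\lambda=\min(D_J,G_J)$. Since $G_J\lesssim\norm{2^{-jd/p'}/v(2^{-j})}_{\ell^{p'}(j\le J)}$, duality provides a finite $a$, supported in $j\le J$, with
$$\sum_ja_j=\lambda,\qquad\norm{2^{jd/p'}v(2^{-j})a_j}_{\ell^p}\lesssim1.$$
Then $\norm{F_a}_\infty=\lambda$ and $\norm{uF_a}_q\lesssim\lambda/D_J\le1$. Lemma \ref{lem:up} with $h=C\sum_j2^{jd}a_j\one_{2^{-j}\le|\xi|<2^{1-j}}$ gives $[a]_{v(\cdot/2)}\lesssim1$. By Theorem \ref{th:main} and \eqref{eq:shift}, $H(1)\gtrsim\lambda$.\qed

\begin{remark}\label{rem:doubling}
Let $p=q=r=2$ and $R=2^j$. The Amrein--Berthier inequality \cite{AB} and scaling give
$$\norm f_2\lesssim_d\norm f_{L^2(|x|\ge2R)}+\norm{\wh f}_{L^2(|\xi|>1/R)}.$$
Take $v=u(R)$ for $|\xi|\le1/R$ and $v=u(2R)$ elsewhere. Then $H(1)\lesssim1/u(2R)$, whereas the right side of \eqref{eq:H} is at least $\min(D_j,G_j)=1/u(R)$. So if \eqref{eq:H} holds for a given $u$ uniformly in $v$, then $u$ is doubling.
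\end{remark}

\section{Power weights}\label{sec:pow}
In this section we prove Theorem \ref{th:pow}. Testing with a Gaussian shows that $|x|^\gamma\in L^r_{\rm loc}$ is necessary. So either $\gamma+d/r>0$, or $\gamma=0$ and $r=\infty$.

In the second case $D_j=2^{-jA}$ with $A>0$, while $G_j\approx2^{jB}$ if $B>0$ and $G_j=\infty$ otherwise. By \eqref{eq:H2}, inequality \eqref{eq:pow} holds exactly when $B>0$, as claimed.

Let $\gamma+d/r>0$ and $z_j=2^{j(\gamma+d/r)}a_j$. If $p>2$ and $\beta\le d/\sigma$, then $E\equiv\infty$. If $p>2$ and $\beta>d/\sigma$, then $E(t)=ct^{\beta-d/\sigma}$, and the blocks $I_n$ have bounded length. By \eqref{eq:hardy}, the right side of \eqref{eq:main} is therefore comparable to
$$\sup\big\{\norm z_{\ell^r}:\ \norm{2^{jA}z_j}_{\ell^q}\le1,\ \norm{2^{-jB}z_j}_{\ell^p}\le1\big\},$$
where the second constraint is omitted if $\beta\le d(\frac12-\frac1p)$. This supremum is finite precisely in the following cases:
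\begin{enumerate}[label=(\alph*)]
\item $A=0$ and $q\le r$;
\item $\beta>d(\frac12-\frac1p)$ and $AB>0$;
\item $\beta>d(\frac12-\frac1p)$, $B=0$ and $p\le r$.
\end{enumerate}
Indeed, (a) and (c) are embeddings of sequence spaces, and in (b) the bound $z_j\le\min(2^{-jA},2^{jB})$ decays geometrically in both directions. In all other cases there is a direction in which each constraint has either a weight tending to $0$, or weight $1$ and an exponent larger than $r$. Indicators of long intervals far out in that direction show that the supremum is infinite.

For $\gamma\le0$, case (a) is impossible, (b) is (i), and (c) is (ii). So Theorem \ref{th:main} proves Theorem \ref{th:pow} for $\gamma\le0$. From now on $\gamma>0$. When $\gamma<\alpha$ we define $\eta\in(0,1)$ and $t\in\R$ by
$$\eta=\frac\gamma\alpha,\qquad\frac1r=\frac\eta q+(1-\eta)t .$$
The relation $\gamma\Gamma=\alpha B$ means that $t=\frac1{p'}-\frac\beta d$. In that case, $\beta\ge d(1-\frac2p)$ means that $t\le\frac1p$.

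\subsection{Proof of sufficiency for $\gamma>0$}
Fix $\alpha,\beta,p,q$. By H\"older's inequality, the set $\mathcal R$ of points $(1/r,\gamma)$ for which \eqref{eq:pow} holds is convex. It contains $P=(1/q,\alpha)$, which is case (iv).

In cases (i) and (iii), our point lies on the segment from $P$ to $(t,0)$. The values $A_0,B_0$ of the affine functions $A,B$ at $(t,0)$ satisfy
$$(1-\eta)A_0=A,\qquad(1-\eta)B_0=B-\eta\Gamma.$$
Thus $A_0B_0>0$ in case (i), while $B_0=0$ and $t\le1/p$ in case (iii). If $t>0$, or if $t=0$ in case (i), the result for $\gamma=0$ gives $(t,0)\in\mathcal R$, and we are done. Two cases remain. In both, let the right side of \eqref{eq:pow} be at most $1$.

{\it Case 1: $t<0$.} Then $q<\infty$ and $A_0>0$. So $B_0\ge0$, that is, $\epsilon:=\beta-d/p'\ge-dt>0$. In particular, $(0,0)\in\mathcal R$.

Following \cite{ST}, we use finite differences of an order $n>\beta$. For $|h|\le\delta$,
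$$\norm{\Delta_h^nf}_\infty\lesssim\int\min(1,\delta|\xi|)^n|\wh f|\lesssim\delta^\epsilon .$$
Hence $|f(x)|\lesssim\delta^\epsilon+\sum_{i=1}^n|f(x+ih)|$. Average the $q$th power over the half-ball $|h|\le\delta$, $\langle h,x\rangle\ge0$, on which $|x+ih|\ge|x|$. This gives
$$|f(x)|\lesssim\delta^\epsilon+|x|^{-\alpha}\delta^{-d/q}.$$
Optimizing in $\delta$, we get $(0,\gamma_*)\in\mathcal R$ with $\gamma_*=\alpha\epsilon/(\epsilon+d/q)$. The segment from $P$ to $(t,0)$ crosses the line $1/r=0$ at height $\alpha|t|/(|t|+1/q)\le\gamma_*$. We conclude by convexity.

{\it Case 2: $t=0$ in {\rm(iii)}.} Then $\beta=d/p'$, $q<r<\infty$, and $\gamma r=\alpha q$. We first note that $\norm f_{\rm BMO}\lesssim\norm{|\xi|^\beta\wh f}_p\le1$. Both norms are invariant under translations and dilations, so it is enough to consider a unit cube. The frequencies $|\xi|\le1$ contribute a function with bounded gradient. The others contribute a function bounded in $L^{m'}$, by the H\"older and Hausdorff--Young inequalities.

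Let $Q$ be a closed unit lattice cube with $0\notin Q$, so that $\int_Q|f|^q\le1$. The set $X=\{x\in Q:|f|^q>2^{d+1}\}$ has measure at most $2^{-d-1}$. The Calder\'on--Zygmund decomposition of $\one_X$ at height $2^{-d-1}$ covers almost all of $X$ by cubes $Q_i$ with
$$\sum_i|Q_i|\lesssim|X|,\qquad|X\cap Q_i|\le\tfrac12|Q_i|.$$
By the BMO bound, the mean of $f$ on $Q_i$ is $O(1)$. The John--Nirenberg inequality then gives $\int_{Q_i}|f|^r\lesssim|Q_i|$. Since $|f|^r\lesssim|f|^q$ on $Q\setminus X$, we obtain $\int_Q|f|^r\lesssim\int_Q|f|^q$.

On $Q$ the weight $|x|^{\gamma r}=|x|^{\alpha q}$ is comparable to a constant, so we may insert it and sum over $Q$. For the cubes containing $0$ we use $\norm f_r\lesssim1$, which is case (i) with $\gamma=0$.\qed

\subsection{Proof of necessity for $\gamma>0$}
{\it Step 1.} Translating a fixed function to infinity shows that $\gamma\le\alpha$. By the lower bound in Theorem \ref{th:main}, one of (a)--(c) holds. Case (a) together with $\gamma\le\alpha$ is (iv), so assume that (a) fails.

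If $\Gamma\ne0$, translation in \eqref{eq:mult} gives $\gamma\le\alpha B/\Gamma$. This excludes (c), so (b) holds. Thus either (i) holds, or $\gamma\Gamma=\alpha B$ and $\gamma<\alpha$. If $\Gamma=0$, then $A=B=0$ and $p\le r<q$, so again $\gamma\Gamma=\alpha B$ and $\gamma<\alpha$. It remains to derive the last two conditions in (iii), given that $t=\frac1{p'}-\frac\beta d$.

{\it Step 2.} Suppose that $q=r=\infty$. Then $t=0$, $\beta=d/p'$, $\Gamma=\alpha$, and $A>0$. Since \eqref{eq:pow} fails for $\gamma=0$, for each small $\epsilon$ there is $f$ with
$$\norm f_\infty=1,\qquad\norm{|x|^\alpha f}_\infty+\norm{|\xi|^\beta\wh f}_p\le\epsilon.$$
The maximum of $|f|$ is attained in $|x|\le\epsilon^{1/\alpha}$. Applying \eqref{eq:mult} to the translate of $f$ by a unit vector gives $1\lesssim\epsilon^{A/\Gamma}$, a contradiction.

{\it Step 3.} We show that $t\le1/p$. Fix $n\in\mathbb N$ and let $\tau=n^{1/p-1/q}$. Choose distinct powers of two $\delta_1,\dots,\delta_n$ with $\delta_i^\Gamma\le\tau$. This is also possible for $\Gamma=0$, because then $p<q$. Define $R_i\ge\delta_i$ by $R_i^\alpha=\tau\delta_i^{\alpha-\Gamma}$.

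We can arrange that there are disjoint balls of radii $\delta_i$ with centers $2R_i\le|x_i|\le3R_i$. Indeed, if $\Gamma\ne\alpha$ we take the $\delta_i$ widely separated, and if $\Gamma=\alpha$ we take them very small. For a fixed non-zero $\phi\in C_c^\infty(\BB_0)$ let
$$f(x)=\sum_{i=1}^n\delta_i^{-dt}\phi\Big(\frac{x-x_i}{\delta_i}\Big).$$
The supports are disjoint and $\Gamma-\alpha=d(1/q-t)$, so
$$\norm{|x|^\alpha f}_q\approx\tau n^{1/q}=n^{1/p},\qquad\norm{|x|^\gamma f}_r\approx\tau^\eta n^{1/r}=n^{\eta/p+(1-\eta)t}.$$
Moreover $|\wh f|\lesssim TF_g$, where $g_k=\delta_i^{d-dt}$ if $2^{-k}=\delta_i$, and $g_k=0$ otherwise. For large $N$, \eqref{eq:hardy} gives $\norm{|\xi|^\beta\wh f}_p\lesssim n^{1/p}$. Letting $n\to\infty$ in \eqref{eq:pow}, we get $t\le1/p$.\qed

\section{Symmetric uncertainty inequalities}\label{sec:sym}
\begin{proof}[Proof of Theorem \ref{th:sym}]
Let $\mathcal K_x=\{f:\norm{uf}_q\le x,\ \norm{v\wh f}_p\le1\}$. The suprema of $\norm f_r$ and $\norm{\wh f}_s$ over $\mathcal K_x$ are $H(x)$ and $x\widetilde H(1/x)$. To see that \eqref{eq:symcond} implies \eqref{eq:sym}, normalize $\norm{v\wh f}_p=1$ and take $x=\norm{uf}_q$.

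Conversely, let $f_1,f_2\in\mathcal K_x$, and consider the three functions $f=\frac12(f_1+\zeta f_2)\in\mathcal K_x$ with $\zeta^3=1$. Both $f_1$ and $f_2$ are linear combinations, with bounded coefficients, of any two of them. So for a small $c=c(r,s)$, each of the inequalities
$$\norm f_r\ge c\norm{f_1}_r,\qquad\norm{\wh f}_s\ge c\norm{\wh{f_2}}_s$$
fails for at most one $\zeta$. Applying \eqref{eq:sym} to an $f$ that satisfies both, we get $\norm{f_1}_r^\theta\norm{\wh{f_2}}_s^{1-\theta}\lesssim x^\theta$. Taking suprema over $f_1$ and $f_2$ gives \eqref{eq:symcond}.

For power weights, \eqref{eq:symcond} requires $H$ and $\widetilde H$ to be finite, and this is decided by Theorem \ref{th:pow} with $\gamma=0$. Suppose that both are finite. The number $\Gamma=\alpha+\beta+d(\frac1p+\frac1q-1)$ is the same for the two sets of parameters. If it vanished, both sets would be in case (ii) with $A=0$, which gives the contradiction $p\le r<q\le s<p$. So $\Gamma\ne0$, and by scaling
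$$H(x)/x\approx x^{-A/\Gamma},\qquad x\widetilde H(1/x)\approx x^{\widetilde A/\Gamma},\qquad\text{where }\widetilde A=\beta+\frac dp-\frac ds.$$
Hence \eqref{eq:symcond} means that $\theta A=(1-\theta)\widetilde A$.
\end{proof}

\end{document}
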